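\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\h}{\mathfrak H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sz}{\mathcal S}
\newcommand{\G}{\mathbf G}
\newcommand{\x}{\mathbf x}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\backslash}
\newcommand{\dm}{d^\times\!}
\newcommand{\e}{\mathrm e}
\newcommand{\nn}{\mathsf n}
\newcommand{\mm}{\mathsf m}
\newcommand{\dd}{\mathsf d}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
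\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\sc Watson's Triple Product Identity\\[4pt]
by Regular Orbits and Mean Values}\\[24pt]
{\Large\bf Abstract}
\end{center}

We give a short proof of Watson's identity \cite[Theorem 3]{wat}. It expresses
the squared integral of three newforms of square-free level, on a modular curve
or a Shimura curve, through the central value of their triple product
$L$-function. We obtain every case, with the exact constant (Theorem~\ref{main}).

Watson's proof uses the see-saw method of Harris--Kudla \cite{hk1,hk2}. It rests
on the Siegel--Weil formula of Kudla--Rallis \cite{kr2}, which must be regularized
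for modular curves. It also needs the local zeta integrals of
Piatetski-Shapiro--Rallis \cite{psr}, Gross--Kudla \cite{gk} and Ikeda \cite{ik2},
and a further calculation with ${}_3F_2$ series. The derivation usual today starts
from Ichino's formula \cite{ich} and evaluates integrals of matrix coefficients
\cite{ii,woo}. Ichino's proof needs the same Siegel--Weil formula and unramified
integral, as well as Prasad's uniqueness theorem and the Kim--Shahidi bound toward
the Ramanujan conjecture. We keep the see-saw, but assume none of these results.
Two observations replace them.

The first is that nothing has to be regularized. The special orthogonal group of a
quaternion algebra acts freely on triples with non-singular Gram matrix. For a
test function supported on such triples at one prime, the theta kernel is bounded
on the orthogonal group and its integral unfolds at once. After pairing with cusp
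forms, both sides of the see-saw make sense for every test function, and their
equality spreads from these special functions to the one we need.

The second is that, in any one of its three variables, the kernel of Garrett's
local integral is a point-pair invariant. Selberg's mean value principle removes
that variable. For unramified data, what remains is a product of two
Rankin--Selberg integrals. This follows from the Hecke relations at a prime, and
from Macdonald's formula for $K_r(a)K_r(b)$ at the real place. The formulas of
Piatetski-Shapiro--Rallis and Ikeda thus take a few lines each, and so do the
other weights.

Several ideas are borrowed. Comparing non-singular Fourier coefficients and
appealing to local irreducibility is the method of Rallis and Kudla--Rallis; see
the appendix to \cite{hk2}. Test functions of regular support are used by
Yuan--Zhang--Zhang \cite{yzz}. Integrating out one variable first is how the
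global integral is treated classically \cite{gar,bsp}, and related reductions to
Rankin--Selberg integrals occur in \cite{ik1} and \cite[Lemma 3.4.2]{mv}. We
normalize the theta lift by duality, as Watson does. At the ramified primes we
work out a special case of Ichino's local identity, which leads to a sum of the
kind computed in \cite{ii}.

Besides the textbook theory of $\GL_2$ and of quadratic forms, and three tabulated
Bessel integrals, we quote four general facts. They are stated below as (A)--(D):
the qualitative form of Shimizu's correspondence, the basic properties of Siegel
Eisenstein series, one local irreducibility theorem, and Garrett's unfolding. All
four also underlie the earlier proofs, and none evaluates a triple product period
or a local triple product zeta integral.

\chapter{Automorphic Forms}

\section{Newforms}

Let $B$ be an indefinite quaternion algebra over $\Q$, possibly split, with
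reduced discriminant $d_B$, reduced norm $\nu$ and main involution $\iota$. Fix
an Eichler order $\OO$ of square-free level $N$ prime to $d_B$, and put $D=d_BN$.
A superscript $1$ denotes elements of norm one. Let $\gamma_v=-1$ if $v\mid d_B$
and $\gamma_v=1$ otherwise, so that $\prod_v\gamma_v=1$. We write
\begin{gather*}
\zeta_p(s)=(1-p^{-s})^{-1},\qquad
\zeta_\infty(s)=\zeta_\R(s)=\pi^{-s/2}\Gamma(\tfrac s2),\qquad
\zeta^*=\textstyle\prod_v\zeta_v,\\
\zeta_\C(s)=\zeta_\R(s)\zeta_\R(s+1)=2(2\pi)^{-s}\Gamma(s).
\end{gather*}
A gamma or zeta factor containing signs $\pm$ stands for the product over all
choices of those signs. For $d\mu=y^{-2}dx\,dy$, the surface $X=\OO^1\lm\h$ has
\begin{equation}\label{vol}
\vol(X)=2\zeta^*(2)\prod_{p\mid D}(p+\gamma_p).
\end{equation}
For $p\mid D$, choose $\varpi_p\in\OO_p$ of norm $p$ normalizing $\OO_p$. The dual
of $\OO_p$ under $\tr(\beta\beta'^\iota)$ is $\OO_p^\vee=\varpi_p^{-1}\OO_p$. Put
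$\varpi_\infty=\diag(1,-1)$.

Let $\psi$ be a cuspidal Hecke newform on $X$, of even weight $k$ and trivial
character, and let $\|\psi\|^2=\int_X|\psi|^2d\mu$. As in \cite{wat},
$y^{-|k|/2}\psi$ is holomorphic if $k>0$ and anti-holomorphic if $k<0$. If $k=0$,
then $\psi$ has Laplace eigenvalue $\frac14-r^2>0$, so $|\re r|<\frac12$. The
adelic lift $\Psi$ of $\psi$ generates a representation $\pi^B$, with
Jacquet--Langlands transfer $\pi$ to $\PGL_2(\A)$. Define signs $\ve_v$ by
\begin{equation}\label{sign}
\Psi(b\varpi_v)=\gamma_v\ve_v\Psi(b)
\qquad\text{for }v\mid D,\text{ and for }v=\infty\text{ if }k=0 .
\end{equation}
These are Watson's signs: for $p\mid D$, the Hecke operator of norm $p$ has
eigenvalue $-\ve_p$.

Let $F\in\pi$ be the newform of level $D$ and weight $|k|$. With
$\e(x)=e^{2\pi ix}$ and $g_z=y^{-1/2}\sm yx01$, we normalize it by
\[
F(g_z)=\sum_{n\ne0}\frac{\lambda(n)}{\sqrt{|n|}}\,W(|n|y)\,\e(nx),\qquad
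W(y)=\begin{cases}y^{|k|/2}e^{-2\pi y}&\text{if }k\ne0,\\
2\sqrt y\,K_r(2\pi y)&\text{if }k=0,\end{cases}
\]
and $\lambda(1)=1$. For $n>0$, $\lambda(-n)$ is $0$ if $k\neq0$ and
$\ve_\infty\lambda(n)$ if $k=0$. Let $\prod_v\e_v$ be the character of $\A/\Q$
with $\e_\infty=\e$. The Whittaker function of $F$ is $\prod_vW_v$, where
$W_\infty(g_z)=\e(x)W(y)$, and $W_p(\diag(p^n,1))$ is $p^{-n/2}\lambda(p^n)$ for
$n\ge0$ and zero for $n<0$. If $p\nmid D$, then
$\lambda(p^n)=\alpha^n+\alpha^{n-2}+\dots+\alpha^{-n}$ for a Satake parameter
$\alpha$. If $p\mid D$, then
\begin{equation}\label{st}
W_p(\diag(p^n,1))=(-\ve_p/p)^n\quad(n\ge0),\qquad
W_p(g\eta)=\ve_pW_p(g),\quad\eta=\sm01{-p}0 .
\end{equation}

\section{Mean Values}

\subsubsection{Archimedean}

For $z,z_0\in\h$ put
\[
R=R(z,z_0)=\frac{2i\sqrt{yy_0}}{z-\ov{z_0}},\qquad
1+u=|R|^{-2}=\cosh^2\big(\tfrac12\dist(z,z_0)\big).
\]
In polar coordinates about $z_0$, $d\mu$ is $4\pi\,du$ times the mean over the
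circle. The next lemma is Selberg's principle \cite{sel}, with the two transforms
that we need.

\begin{lem}\label{mean}
Let $f$ be $y^{k/2}$ times a holomorphic function on $\h$, with $k>0$, or let
$k=0$ and $f$ be an eigenfunction with eigenvalue $\frac14-r^2$. The mean of
$\ov R^{\,k}f$ over a circle about $z_0$ is $M(u)f(z_0)$, where $M$ is real and
depends only on $k$ and $r$. Moreover, for $y>0$ and $\re\sigma\geq1$,
\begin{gather}
4\pi\int_0^\infty y^{1+k/2}(1+u)^ke^{-2\pi y(1+2u)}M(u)\,du=W(y),\label{gauss}\\
S(\sigma):=4\pi\int_0^\infty\frac{M(u)\,du}{(1+u)^\sigma}=
\begin{cases}4\pi/(\sigma+k-1)&\text{if }k>0,\\
4\pi\,\Gamma(\sigma-\frac12\pm r)/\Gamma(\sigma)^2&\text{if }k=0.\end{cases}
\label{power}
\end{gather}
\end{lem}

\begin{proof}
If $k>0$, then $f/R^k$ is holomorphic, so $M(u)=(1+u)^{-k}$ and both integrals are
immediate. If $k=0$, a smooth radial eigenfunction is determined by its value at
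the center. We may therefore compute with $z_0=i$ and $f(x+it)=t^{1/2+r}$. After
integration in $x$, the two integrals become
\[
\sqrt y\int_0^\infty e^{-\pi y(t+1/t)}t^r\,\dm t,\qquad
\frac{4^\sigma\sqrt\pi\,\Gamma(\sigma-\frac12)}{\Gamma(\sigma)}
\int_0^\infty\frac{t^{\sigma-1/2+r}}{(1+t)^{2\sigma-1}}\,\dm t,
\]
where $\dm t=dt/t$. The first is $2\sqrt yK_r(2\pi y)$ and the second is a beta
integral.
\end{proof}

\subsubsection{Non-Archimedean}

The vertices of the tree $\PGL_2(\Q_p)/\PGL_2(\Z_p)$ are the classes $z=(x,y)$ of
$\sm yx01$, with $y\in p^\Z$ and $x\in\Q_p/y\Z_p$. Counting measure is
$\sum_y|y|^{-1}\int dx$, and
\begin{equation}\label{dist}
p^{-\dist((x,y),(0,y_0))}=|yy_0|\big/\max(|x|,|y|,|y_0|)^2 .
\end{equation}
For $p\nmid D$, $W_p$ is a bounded eigenfunction of the adjacency operator, with
eigenvalue $\sqrt p\,(\alpha+\alpha^{-1})$. Put $t=p^{-s-1/2}$, with $\re s$
large. The usual recursion for sums over spheres gives
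\[
\sum_zp^{-(s+1)\dist(z,z_0)}W_p(z)
=\frac{1-p^{-2s-2}}{(1-\alpha t)(1-\alpha^{-1}t)}\,W_p(z_0).
\]
The part that is even in $t$ is
\begin{equation}\label{tree}
\sum_{\dist(z,z_0)\text{ even}}p^{-(s+1)\dist(z,z_0)}W_p(z)
=\frac{(1-p^{-2s-2})(1+t^2)}{(1-\alpha^2t^2)(1-\alpha^{-2}t^2)}\,W_p(z_0).
\end{equation}

\chapter{Theta Lifting}

\section{Groups and Theta Kernels}

The group $H=\SO(B,\nu)$ consists of the pairs $(b_1,b_2)$ in $B^\times$ of equal
norm, modulo scalars, acting by $\beta\mapsto b_1\beta b_2^{-1}$. Write
$[H]=H(\Q)\lm H(\A)$, and likewise for other groups. We give $[\SL_2]$ and $[H]$
their Tamagawa measures, of volumes $1$ and $2$. Let $K_H$ be the image of the
pairs in $\prod_p\OO_p^\times$. Strong approximation gives
$H(\A)=H(\Q)\,\SL_2(\R)^2K_H$, so for right $K_H$-invariant $f$,
\begin{equation}\label{avg}
\int_{[H]}f\,dh=2\times\big(\text{mean of $f$ over }(\OO^1\lm\SL_2(\R))^2\big).
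\end{equation}

For $\x=(\beta_1,\dots,\beta_n)\in B^n$ let
$T(\x)=\frac12(\tr\beta_i\beta_j^\iota)$. In $\Sp_{2n}$ put $\nn(b)=\sm1b01$ and
$\mm(a)=\diag(a,{}^ta^{-1})$. Let $w_j$ be $\sm01{-1}0$ in the $j$th copy of
$\SL_2$, and $w=w_1\cdots w_n$. The Weil representation on $\Sz(B_v^n)$ is given by
\begin{gather*}
\omega(\nn(b))\vp(\x)=\e_v(\tr bT(\x))\,\vp(\x),\qquad
\omega(\mm(a))\vp(\x)=|\det a|^2\vp(\x a),\\
\omega(w_j)=\gamma_v\times(\text{Fourier transform in }\beta_j).
\end{gather*}
Additive measures are self-dual. At the real place we use only polynomials times
the Gaussian below. The theta kernel
\[
\theta(g,h;\vp)=\sum_{\x\in B^n}\omega(g)\vp(h^{-1}\x)
\]
is a function of moderate growth on $[\Sp_{2n}]\times[H]$.

\section{The Lift of a Newform}

For $\beta=\sm abcd\in B_\infty$ put
$\beta_\pm=\frac12(a\pm d)+\frac i2(b\mp c)$. Then
$\nu(\beta)=|\beta_+|^2-|\beta_-|^2$, and $d\beta$ is $4$ times Lebesgue measure
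on $\C^2$. To $\psi$ we attach $\vp_\psi=\otimes_v\vp_v\in\Sz(B_\A)$, with
\[
\vp_p=1_{\OO_p},\qquad
\vp_\infty(\beta)=\beta_+^{\,k}\,e^{-2\pi(|\beta_+|^2+|\beta_-|^2)} .
\]
If $k<0$, replace $\beta_+^{\,k}$ by $\ov{\beta_+}^{\,|k|}$. The kernel
$\theta(g,(b_1,b_2);\vp_\psi)$ has level $\Gamma_0(D)$ and weight $|k|$ in $g$. It
is $K_H$-invariant, with weights $-k$ in $b_1$ and $k$ in $b_2$.

\medskip\noindent{\bf(A) Shimizu's correspondence} \cite{shi,wal,hk1}.
{\it Consider the restrictions to $\SL_2(\A)$ of the forms in $\pi$, and the span
of the functions $\Psi'(b_1)\Psi''(b_2)$ on $H(\A)$ with $\Psi',\Psi''\in\pi^B$.
For every $\vp\in\Sz(B_\A)$, integration against $\theta(g,h;\vp)$ over $[\SL_2]$
or $[H]$ maps each of these two spaces into the other.}
\medskip

Both spaces consist of bounded functions and are stable under complex conjugation.
Put $\langle F,F\rangle=\int_{[\SL_2]}|F|^2dg$.

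\begin{thm}\label{lift}
For $h=(b_1,b_2)$,
\[
\int_{[\SL_2]}\theta(g,h;\vp_\psi)\,\ov{F(g)}\,dg
=\frac{2\langle F,F\rangle}{\|\psi\|^2}\;\ov{\Psi(b_1)}\,\Psi(b_2).
\]
\end{thm}

\begin{proof}
The group $\GL_2(\Z_p)$ and its Iwahori subgroup have the same orbits on
$\mathbb P^1(\Q_p)$ as their subgroups of determinant one. So these smaller groups
already single out the new vector in an unramified or Steinberg representation.
For $p\mid d_B$, $\pi_p^B$ is one-dimensional. Hence (A) and the invariance of the
kernel show that the left side is $c\,\ov{\Psi(b_1)}\Psi(b_2)$ for some constant
$c$, and that
\begin{equation}\label{back}
\int_{[H]}\theta(g,h;\vp_\psi)\,\Psi(b_1)\ov{\Psi(b_2)}\,dh=c'F(g)
\end{equation}
for some constant $c'$. Pairing \eqref{back} with $F$ and using \eqref{avg}, we get
$c'\langle F,F\rangle=2c\,\|\psi\|^4/\vol(X)^2$.

To find $c'$, take $g=g_z$ and compare coefficients of $\e(x)$. For real
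$b_1,b_2$, the terms of $\theta$ that contribute are those indexed by $\OO^1$.
Give $\SL_2(\R)$ the measure $d\mu\,d\kappa$, with $\SO(2)$ of volume $1$. Then
$\OO^1\lm\SL_2(\R)$ has volume $\frac12\vol(X)$, and the mean over $b_1$ unfolds to
\[
\frac2{\vol(X)}\int_\h y\,\vp_\infty(\sqrt y\,g_\tau^{-1})\,\Psi(b_2g_\tau)\,d\mu(\tau)
=\frac2{\vol(X)}\,W(y)\,\Psi(b_2).
\]
The equality is \eqref{gauss}, or its conjugate if $k<0$. Indeed,
$\beta=g_\tau^{-1}$ has $\beta_+=(1+u)\ov{R(\tau,i)}$ and
$|\beta_+|^2+|\beta_-|^2=1+2u$. Thus $c'=4\|\psi\|^2/\vol(X)^2$, which gives $c$.
\end{proof}

\section{Regular Orbits}

Now let $n=3$. Call $\x$ \emph{regular} if $\det T(\x)\ne0$. For $\det T\neq0$,
let $O_v(T,\vp_v)$ be the integral of $\vp_v$ over the fibre $T(\x)=T$, with
respect to the quotient measure $d\x/dT$.

Let $P$ be the Siegel parabolic of $\GSp_6$, and $\dd(t)=\diag(1_3,t1_3)$. If
$g\in\GSp_6(\Q_v)$ has similitude $t$, put $\Delta_v(g)=|t|^3\|\ell(g)\|^{-2}$.
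Here $\ell(g)$ is the vector of $3\times3$ minors of the last three rows, with the
maximum norm at $p$ and the Euclidean norm at $\infty$. For
$\vp=\otimes_v\vp_v\in\Sz(B_\A^3)$ define
\begin{gather*}
\Phi_v(g,s)=\Delta_v(g)^s\,|t|^{-3}\,\omega(\dd(t)^{-1}g)\vp_v(0),\\
E(g,s;\vp)=\sum_{\xi\in P(\Q)\lm\GSp_6(\Q)}\ \prod_v\Phi_v(\xi g,s).
\end{gather*}

\medskip\noindent{\bf(B) Siegel Eisenstein series}
(\cite[\S1]{hk2}, \cite{kud}; for \eqref{loc}, \cite[\S2.2]{by}).
{\it The series $E$ continues meromorphically, with moderate growth in $g$. It is
holomorphic at $s=0$, and $\vp\mapsto E(\cdot,0;\vp)$ commutes with
$\Sp_6(\A_\fin)$. For $\det T\ne0$ and $\re s$ large, its $T$th Fourier
coefficient at $g\in\Sp_6(\A)$ is the product of the integrals
\[
E_{T,v}(g,s)=\int_{\Sym_3(\Q_v)}\Phi_v(w\,\nn(b)g_v,s)\,\e_v(-\tr bT)\,db .
\]
These are entire, almost all equal $\zeta_v(2s+2)^{-1}\zeta_v(4s+2)^{-1}$, and}
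\begin{equation}\label{loc}
E_{T,v}(g,0)=\gamma_v\,O_v(T,\omega(g_v)\vp_v).
\end{equation}
Formula \eqref{loc} is Fourier inversion: by the definition of $\omega$,
$b\mapsto\Phi_v(w\,\nn(b),0)$ is the Fourier transform of
$\gamma_vO_v(\cdot,\vp_v)$.

Fix a prime $q\nmid2D$.

\begin{lem}\label{reg}
Suppose that $\vp_q$ is supported on regular triples. For $g\in\Sp_6(\A)$ with
$g_\fin$ in a compact set, $\theta(g,h;\vp)\ll\|g_\infty\|^A$ for some $A$,
uniformly in $h$. For all $g\in\Sp_6(\A)$,
\[
\int_{[H]}\theta(g,h;\vp)\,dh=E(g,0;\vp).
\]
\end{lem}

\begin{proof}
Both $\theta$ and $E(\cdot,0;\vp)$ are left invariant under $\Sp_6(\Q)$, which is
dense in $\Sp_6(\Q_q)$, and right invariant under the open stabilizer of $\vp_q$.
So we may assume $g_q=1$. Then only regular $\x$ contribute to $\theta$.

For the bound we may take $h\in H(\R)$. The sum then runs over triples in a fixed
lattice $L\subset B$. Schwartz seminorms of $\omega(g_\infty)\vp_\infty$ grow
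polynomially in $g_\infty$. It therefore suffices to bound the number of regular
triples of size at most $\rho$ in $h^{-1}L$ by a power of $\rho\ge1$, uniformly in
$h$.

The cross product $B^3\to B$ is rational, trilinear and $H$-equivariant, and it
completes a regular triple to a basis. Choose a lattice $L'$ containing $L$ and
all cross products from $L$. If $h^{-1}L$ has a regular triple of size at most
$\rho$, then $h^{-1}L'$ has four independent vectors of length $O(\rho^3)$, and
hence a fundamental domain of diameter $O(\rho^3)$. Its covolume does not depend
on $h$, so it has $O(\rho^{12})$ points of length at most $\rho$. This proves the
bound, even with absolute values inside the sum.

By Witt's theorem, $H$ acts simply transitively on each non-empty regular fibre.
The measure $d\x/dT$ comes from an invariant rational gauge form, so it
corresponds to Tamagawa measure. Unfolding gives
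\begin{equation}\label{unf}
\int_{[H]}\theta(g,h;\vp)\,dh=\sum_{\det T\ne0}\ \prod_vO_v(T,\omega(g_v)\vp_v).
\end{equation}
The sum may run over all non-singular $T\in\Sym_3(\Q)$: by Hasse--Minkowski, a
fibre with no rational point is empty at some place.

By (B), the product $\prod_vE_{T,v}(g,s)$ converges for $\re s>-\frac14$. Since
$\prod_v\gamma_v=1$, the terms of \eqref{unf} are the non-singular Fourier
coefficients $E_T(g)$ of $E(g,0;\vp)$.

The singular coefficients vanish. To see this, choose $f\in\Sz(\Sym_3(\Q_q))$ whose
Fourier transform $\hat f$ is $1$ on $T(\operatorname{supp}\vp_q)$ and $0$ on
singular matrices. Then $\vp=\int f(b)\,\omega(\nn(b))\vp\,db$. As $\nn(b)$
commutes with $g$, we get $E_T(g)=\hat f(T)E_T(g)$.
\end{proof}

\noindent{\bf(C) Local irreducibility} (\cite{ral,kr1}; see \cite[\S4]{hk2}).
{\it The space of $\mathrm O(B_q)$-coinvariants of $\Sz(B_q^3)$ is an irreducible
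representation of $\Sp_6(\Q_q)$.}
\medskip

From now on $\psi_1,\psi_2,\psi_3$ are newforms on $X$ with $k_1+k_2+k_3=0$, and a
subscript $j$ marks the data attached to $\psi_j$. Put
$\mathbf F=F_1\otimes F_2\otimes F_3$ and
$\vp=\vp_{\psi_1}\otimes\vp_{\psi_2}\otimes\vp_{\psi_3}$.

\begin{thm}\label{seesaw}
\[
\int_{[H]}\int_{[\SL_2]^3}\theta(g,h;\vp)\,\ov{\mathbf F(g)}\,dg\,dh
=\int_{[\SL_2]^3}E(g,0;\vp)\,\ov{\mathbf F(g)}\,dg .
\]
\end{thm}

\begin{proof}
Replace $\vp_q$ by an arbitrary $\phi\in\Sz(B_q^3)=\Sz(B_q)^{\otimes3}$. By (A),
the inner integral on the left is bounded in $h$. So the difference
$\mathcal D(\phi)$ of the two sides is defined. It is an $H(\Q_q)$-invariant linear
form.

Let $\Sz_0$ be the span of the $\Sp_6(\Q_q)$-translates of functions supported on
regular triples. For $\phi\in\Sz_0$, Lemma~\ref{reg} allows us to exchange the two
integrals, and shows that $\mathcal D(\phi)=0$. Hence
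\[
\phi\longmapsto\mathcal D(\phi)+\mathcal D(\phi\circ\iota)
\]
is $\mathrm O(B_q)$-invariant and vanishes on $\Sz_0$. The image of $\Sz_0$ in the
coinvariants is a subrepresentation. It is non-zero, because the invariant form
$\int\phi\,d\x$ does not vanish on $\Sz_0$. By (C) it is everything, so the
displayed form is zero. Finally, $\vp_q\circ\iota=\vp_q$.
\end{proof}

\chapter{$L$-functions}

\section{Local Factors}

Order the forms so that $k:=|k_1|\ge|k_2|\ge|k_3|$; then $k=|k_2|+|k_3|$. From now
on $\ve_v=\ve_{1v}\ve_{2v}\ve_{3v}$. In this chapter we assume
\begin{equation}\label{good}
\ve_p=\gamma_p\ \text{ for all }p\mid D,\qquad\ve_\infty=1\ \text{ if }k=0 .
\end{equation}
Let $L^*(s)=\prod_vL_v(s)$ and $L^*(s,\Ad\pi_j)$ be the triple product and adjoint
$L$-functions, including their archimedean factors. At $p\nmid D$ the factors are
the usual ones, with parameters $\alpha_1^{\pm1}\alpha_2^{\pm1}\alpha_3^{\pm1}$ and
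$1,\alpha_j^{\pm2}$. At $p\mid D$,
\[
L_p(s+\tfrac12)=(1+\gamma_pp^{-s-1})^{-2}(1+\gamma_pp^{-s-2})^{-1},\qquad
L_p(s,\Ad\pi_j)=\zeta_p(s+1).
\]
At the real place, putting $r_j=\frac12(|k_j|-1)$ when $k_j\ne0$,
\begin{align*}
L_\infty(s)&=\begin{cases}\zeta_\R(s\pm r_1\pm r_2\pm r_3)&\text{if }k=0,\\
\zeta_\C(s+r_1\pm r_2\pm r_3)&\text{if }k>0,\end{cases}\\
L_\infty(s,\Ad\pi_j)&=\begin{cases}\zeta_\R(s)\,\zeta_\R(s\pm2r_j)&\text{if }k_j=0,\\
\zeta_\R(s+1)\,\zeta_\C(s+2r_j)&\text{if }k_j\neq0.\end{cases}
\end{align*}

\section{Zeta Integrals}

We use three tabulated integrals \cite[6.576, 6.653, 7.621]{gr}. The second is
Macdonald's formula.
\begin{gather}
\int_0^\infty a^\sigma K_r(a)K_{r'}(a)\,\dm a
=\frac{2^{\sigma-3}}{\Gamma(\sigma)}\,
\Gamma\Big(\frac{\sigma\pm r\pm r'}2\Big),\label{kk}\\
K_r(a)K_r(b)=\frac12\int_0^\infty
\exp\Big(-\frac{ab}{2y}-\frac y2\Big(\frac ab+\frac ba\Big)\Big)K_r(y)\,\dm y,
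\label{mac}\\
\int_0^\infty y^\sigma e^{-2\pi y}\,2\sqrt y\,K_r(2\pi y)\,\dm y
=\frac{\Gamma(\sigma+\frac12\pm r)}{(4\pi)^\sigma\,\Gamma(\sigma+1)}.\label{lap}
\end{gather}

\subsection{The Petersson Norm}

Put $c_j=1$ if $k_j=0$, and $c_j=2^{-|k_j|-1}$ otherwise. The Eisenstein series of
$\Gamma_0(D)$ at $\infty$ has residue $1/\vol(\Gamma_0(D)\lm\h)$ at $s=1$, so
Rankin's unfolding gives
\begin{equation}\label{pet}
\begin{split}
\langle F_j,F_j\rangle
&=\operatorname*{res}_{s=1}\sum_{n\ne0}\frac{\lambda_j(n)^2}{|n|^s}\cdot
\int_0^\infty W_j(y)^2\,\dm y\\
&=c_j\,\frac{L^*(1,\Ad\pi_j)}{\zeta^*(2)}\prod_{p\mid D}\frac p{p+1}.
\end{split}
\end{equation}
Here the sum over $n>0$ is
$\zeta(s)L(s,\Ad\pi_j)\zeta(2s)^{-1}\prod_{p\mid D}(1+p^{-s})^{-1}$. The integral
is $(4\pi)^{-|k_j|}\Gamma(|k_j|)$ if $k_j\ne0$, and
$\frac12\Gamma(\frac12\pm r_j)$ by \eqref{kk} if $k_j=0$.

\subsection{Garrett's Integral}

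Let $\G$ be the group of triples in $\GL_2^3$ of equal determinant, embedded in
$\GSp_6$ and taken modulo scalars. Let $N_0$ be the subgroup of
$(\nn(x_1),\nn(x_2),\nn(x_3))$ with $x:=x_1+x_2+x_3=0$. Normalize measures by
giving volume $1$ to $\G(\Z_p)$ and to the image of $\SO(2)^3$, and by using $d\mu$
on each half-plane. Then $[\G]$ has volume $\frac14(\pi/3)^3=2\zeta^*(2)^3$; the
$4$ is the order of the kernel of the action of $\SL_2(\Z)^3/\{\pm1\}$ on $\h^3$.

Put $\delta=w_1\mm(a)$, where $\x a=(\beta_1,\beta_1+\beta_2,\beta_1+\beta_3)$. Its
last three rows are $-(1,1,1,0,0,0)$, $(0,0,0,-1,1,0)$ and $(0,0,0,-1,0,1)$, and it
represents the open $\G$-orbit in $P\lm\GSp_6$.

\medskip\noindent{\bf(D) Unfolding} \cite{gar,psr}.
{\it For $\re s$ large,}
\[
\int_{[\G]}E(g,s;\vp)\,\ov{\mathbf F(g)}\,dg=\prod_vZ_v(s),\qquad
Z_v(s)=\int_{N_{0,v}\lm\G_v}\Phi_v(\delta g,s)\prod_j\ov{W_{jv}(g_j)}\,dg .
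\]

Three formulas describe the integrand. First, for $g\in\SL_2(\Q_v)^3$, the
definition of $\delta$ gives
\begin{equation}\label{diag}
\Phi_v(\delta g,0)=\gamma_v\int_{B_v}\omega(g)\vp_v(\beta,\beta,\beta)\,d\beta .
\end{equation}
Second, let $g_j=\nn(x_j)\diag(y_jt_j,t_j)$. The minors of the last three rows of
$\delta g$ are, up to sign, $t_1t_2t_3$ times $x$ and nine numbers with squares
$y_iy_l$. Therefore
\begin{equation}\label{ht}
\Delta_v(\delta g)=\begin{cases}
|y_1y_2y_3|\big/\max(|x|,|y_1|,|y_2|,|y_3|)^2&\text{if }v=p,\\
y_1y_2y_3\big/|x+i(y_1+y_2+y_3)|^2&\text{if }v=\infty,\ y_j>0 .\end{cases}
\end{equation}
Third, one checks on generators that right translation of $\Phi_v(\cdot,0)$ by
$\dd(t)$ amounts to the substitution
\begin{equation}\label{sim}
\vp_v(\x)\longmapsto|t|^{-3}\vp_v(b^{-1}\x),\qquad b\in B_v^\times,\ \nu(b)=t .
\end{equation}

In particular $E$, like $\mathbf F$, is right invariant under $\dd(t)$ for
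$t\in\prod_p\Z_p^\times$. So the means of $E\,\ov{\mathbf F}$ over $[\G]$ and over
$[\SL_2]^3$ agree, and (D) becomes
\begin{gather}\label{glob}
\int_{[\SL_2]^3}E(g,s;\vp)\,\ov{\mathbf F(g)}\,dg
=\frac{L^*(s+\frac12)\prod_vZ_v^*(s)}{2\zeta^*(2)^3\,\zeta^*(2s+2)\,\zeta^*(4s+2)},\\
Z_v^*(s):=\zeta_v(2s+2)\,\zeta_v(4s+2)\,Z_v(s)\big/L_v(s+\tfrac12).\notag
\end{gather}

\begin{thm}\label{zeta}
Assume \eqref{good}. Then $Z_v^*(s)=1$ identically for $v=p\nmid D$, and for
$v=\infty$ if $k=0$. In the other cases $Z_v(s)$ converges absolutely and is
continuous for $\re s\ge0$, and
\[
Z_\infty^*(0)=2^{-2k-2}\quad(k>0),\qquad
Z_p^*(0)=\frac{2\gamma_p\,p}{(p+\gamma_p)^2(p+1)^3}\quad(p\mid D).
\]
\end{thm}

\begin{proof}
Throughout, we use $N_0$ to set $x_2=x_3=0$.

\subsubsection{Unramified Primes}

Here $\Phi_p=\Delta_p^{s+1}$, and $\G(\Q_p)/\G(\Z_p)$ is the set of triples of
vertices at even distances from one another. Write $y_2=p^m$, $y_3=p^n$,
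$y_0=p^{\min(m,n)}$ and $z_0=(0,y_0)$. By \eqref{dist} and \eqref{ht},
\[
\Delta_p(\delta g)=|y_2y_3/y_0|\;p^{-\dist(z_1,z_0)} .
\]
Sum over $z_1$ by \eqref{tree}. With $t=p^{-s-1/2}$, this gives
\begin{gather*}
Z_p(s)=\frac{(1-p^{-2s-2})(1+t^2)}{(1-\alpha_1^2t^2)(1-\alpha_1^{-2}t^2)}\,J,\\
J=\sum_{\substack{m,n\ge0\\ m\equiv n\ (2)}}t^{\max(m,n)}\,
\lambda_1(p^{\min(m,n)})\,\lambda_2(p^m)\,\lambda_3(p^n).
\end{gather*}
Now consider Rankin's series
\[
U(\xi)=\sum_{a\ge0}\lambda_2(p^a)\lambda_3(p^a)\,\xi^a
=\frac{1-\xi^2}{\prod_{\pm,\pm}(1-\alpha_2^{\pm1}\alpha_3^{\pm1}\xi)} .
\]
Write $U(\alpha_1t)U(\alpha_1^{-1}t)$ as a sum over $a,b$, and insert for $j=2,3$
the Hecke relation
\[
\lambda_j(p^a)\lambda_j(p^b)
=\sum_{\substack{|a-b|\le m\le a+b\\ m\equiv a+b\ (2)}}\lambda_j(p^m).
\]
The coefficient of $\lambda_2(p^m)\lambda_3(p^n)$ is
$\sum t^{a+b}\alpha_1^{a-b}$, taken over $|a-b|\le\min(m,n)$ and
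$a+b\ge\max(m,n)$, with $a+b\equiv m\equiv n\pmod2$. The sum over $a-b$ gives
$\lambda_1(p^{\min(m,n)})$, and the sum over $a+b$ is geometric. Hence
\[
J=(1-t^2)\,U(\alpha_1t)\,U(\alpha_1^{-1}t),\qquad
Z_p(s)=(1-p^{-2s-2})(1-t^4)\,L_p(s+\tfrac12),
\]
which says that $Z_p^*(s)=1$.

\subsubsection{Archimedean}

The group $\G(\R)$ has two components, exchanged by $\dd(-1)$. If $k>0$, then
$W_{1\infty}$ vanishes on the second. If $k=0$, the two contribute equally, by
\eqref{good} and \eqref{sim}. Let $Z^+(s)$ be the integral over the identity
component.

Take $g_j=g_{z_j}$ and $z=z_1+z_2+z_3$. Since $\sum k_j=0$, the three polynomial
factors in \eqref{diag} multiply to $|\beta_+|^{2k}$, and
\[
\int_{B_\infty}|\beta_+|^{2k}\,\e\big(z|\beta_+|^2-\ov z\,|\beta_-|^2\big)\,d\beta
=k!\,(-2\pi iz)^{-k}|z|^{-2}.
\]
This is to be multiplied by $\prod_jy_j^{1+|k_j|/2}$ and $\Delta_\infty(\delta g)^s$.
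With $y_0=y_2+y_3$ and $R=R(z_1,iy_0)=2i\sqrt{y_1y_0}/z$, the result is
\[
\Phi_\infty(\delta g,s)=\frac{k!}{(4\pi)^k}\,
\frac{y_2^{|k_2|/2}y_3^{|k_3|/2}}{y_0^{k/2}}
\Big(\frac{y_2y_3}{4y_0}\Big)^{s+1}R^k\,|R|^{2s+2}.
\]
Integrate over $z_1$ by Lemma~\ref{mean}, applied to $f=\e(x)W_1(y)$:
\begin{gather}\label{arch}
Z^+(s)=\frac{k!\,S_1(s+1)}{(4\pi)^k\,4^{s+1}}\,J(s),\\
J(s)=\iint\frac{y_2^{|k_2|/2+s}\,y_3^{|k_3|/2+s}}{y_0^{k/2+s+1}}\,
W_1(y_0)W_2(y_2)W_3(y_3)\,\dm y_2\,\dm y_3 .\notag
\end{gather}

\emph{The case $k=0$.} Let $\sigma=s+\frac12$ have large real part. Then
$J(s)=8(2\pi)^{-\sigma}J'$, where
\[
J'=\iint\Big(\frac{y_2y_3}{y_0}\Big)^\sigma
K_{r_1}(y_0)K_{r_2}(y_2)K_{r_3}(y_3)\,\dm y_2\,\dm y_3 .
\]
We argue as at an unramified prime. Let
$U(\sigma)=\int_0^\infty a^\sigma K_{r_2}(a)K_{r_3}(a)\,\dm a$. Write
$U(\sigma+r_1)U(\sigma-r_1)$ as an integral over $a,b$, and insert \eqref{mac} for
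$r_2$ and $r_3$. Pass to the variables $ab$ and $a/b$, which introduces a factor
$\frac12$. The integral over $ab$ gives $\Gamma(\sigma)(2y_2y_3/y_0)^\sigma$, and
the integral over $a/b$ gives $2K_{r_1}(y_0)$. Hence
\[
U(\sigma+r_1)\,U(\sigma-r_1)=2^{\sigma-2}\,\Gamma(\sigma)\,J' .
\]
Evaluate the left side by \eqref{kk}. Its denominator $\Gamma(\sigma\pm r_1)$
cancels the numerator of $S_1(s+1)$, and the duplication formula gives
\[
Z_\infty(s)=2Z^+(s)
=\frac{\pi^{-s}\,\Gamma\big(\frac12(\sigma\pm r_1\pm r_2\pm r_3)\big)}
{\Gamma(s+1)\,\Gamma(2s+1)}
=\frac{L_\infty(s+\frac12)}{\zeta_\R(2s+2)\,\zeta_\R(4s+2)} .
\]

\emph{The case $k>0$.} Since $k\ge2$, we have $W_1(y)\ll y$, and therefore
$\int|R|^{k+2}W_1(y_1)\,d\mu(z_1)\ll y_0$. So for $\re s\ge0$ the integral is
dominated by $\iint y_2^{\re s}|W_2(y_2)W_3(y_3)|\,\dm y_2\,\dm y_3$, which is
finite. Also $k_2\ne0$, so
\[
J(0)=\iint y_2^{|k_2|}\,y_3^{|k_3|/2}\,y_0^{-1}e^{-2\pi(y_0+y_2)}\,
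W_3(y_3)\,\dm y_2\,\dm y_3 .
\]
If $k_3\ne0$, the integrand is $y_2^{|k_2|}y_3^{|k_3|}y_0^{-1}e^{-4\pi y_0}$, and
the variables $y_0$ and $y_2/y_0$ separate it into a gamma and a beta integral. If
$k_3=0$, apply \eqref{power} with $\sigma=1$ to $f=\e(x)W_3(y)$ about the point
$iy_2$. After integration in $x$, it reads
\[
\int_0^\infty y_0^{-1}e^{-2\pi y_0}\,W_3(y_3)\,\dm y_3
=\Gamma(\tfrac12\pm r_3)\,y_2^{-1}W_3(y_2),
\]
and the remaining integral is \eqref{lap} with $\sigma=k-1$. In both cases
\[
J(0)=\frac{(4\pi)^{1-k}}{\Gamma(k)}\,\Pi,\qquad
\Pi=\begin{cases}\Gamma(k-1)\,\Gamma(|k_2|)\,\Gamma(|k_3|)&\text{if }k_3\ne0,\\
\Gamma(k-\frac12\pm r_3)\,\Gamma(\frac12\pm r_3)&\text{if }k_3=0.\end{cases}
\]
As $S_1(1)=4\pi/k$, formula \eqref{arch} gives $Z_\infty(0)=\pi(4\pi)^{1-2k}\Pi$.
On the other hand $L_\infty(\frac12)=16(2\pi)^{-2k}\Pi$ and $\zeta_\R(2)=1/\pi$.
Thus $Z_\infty^*(0)=2^{-2k-2}$.

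\subsubsection{Ramified Primes}

Write $\gamma=\gamma_p$. Since $\vol(\OO_p)=p^{-1}$, we have
$\omega(w)1_{\OO_p}=\gamma p^{-1}1_{\OO_p^\vee}$. By \eqref{sim} with $b=\varpi_p$,
right translation by $(\eta,\eta,\eta)=\dd(p)w$ multiplies $\Phi_p(\cdot,0)$ by
$\gamma$. It multiplies $\prod_jW_{jp}$ by $\ve_p=\gamma$. Hence at $s=0$
determinants of odd and even valuation contribute equally. Each contributes the
integral over $N_0\lm\SL_2(\Q_p)^3$, with $\SL_2(\Z_p)$ of volume $1$.

On $\SL_2(\Q_p)$ write $g=\nn(x)\mm(a)\kappa$, so that
$dg=|a|^{-2}dx\,\dm a\,d\kappa$. Modulo the Iwahori subgroup, $\kappa$ is $1$ or
one of $p$ elements $\nn(x')w$. By \eqref{st},
\[
W_{jp}(\mm(a))=|a|^2\,1_{\Z_p}(a),\qquad
W_{jp}(\mm(a)w)=-p^{-1}|a|^2\,1_{\Z_p}(a).
\]
On the support of these functions, \eqref{ht} with $y_j=a_j^2$ gives
$\Delta_p\le1$ and $\int\Delta_p\,dx\ll|y_1y_2y_3|^{2/3}$. Both $\Phi_p(\cdot,s)$
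and its translate by $\dd(p)w$ are $O(\Delta_p^{\re s+1})$. This proves absolute
convergence and continuity for $\re s\ge0$.

Insert \eqref{diag}. By Fourier inversion, the integral over $x$ restricts $\beta$
to $\nu(\beta)=1$. Thus
\[
Z_p(0)=2\gamma\int_{B_p^1}C(\beta)^3\,\frac{d\beta}{d\nu},
\]
where $C(\beta)$ is the integral of $\omega(g)1_{\OO_p}(\beta)\,\ov{W_{jp}(g)}$
over $a$ and $\kappa$:
\[
C(\beta)=\frac1{p+1}\sum_{n\ge0}p^{-2n}
\Big(1_{\OO_p}(p^n\beta)-\frac\gamma p\,1_{\OO_p^\vee}(p^n\beta)\Big).
\]

If $p\mid d_B$, then $B_p^1=\OO_p^1$, and we put $l=0$. If $p\mid N$, take
$\OO_p=\sm{\Z_p}{\Z_p}{p\Z_p}{\Z_p}$. The double cosets of $\OO_p^1$ in $B_p^1$ are
represented by $\mm(p^i)$, of length $l=|2i|$, and $\mm(p^i)w$, of length
$l=|2i+1|$. There is one of length $0$ and there are two of each positive length.
A double coset of length $l$ has volume $p^l\vol(\OO_p^1)$.

In either case, for $\beta$ of length $l$, we have $p^n\beta\in\OO_p$ exactly when
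$n\ge\lceil l/2\rceil$, and $p^n\beta\in\OO_p^\vee$ exactly when
$n\ge\lfloor l/2\rfloor$. Therefore
\[
C(\beta)=\frac{p\,(-p)^{-l}}{(p+\gamma)(p+1)} .
\]
The same sum with absolute values is $O(p^{-l})$, which justifies integrating over
$\beta$ last. Finally,
$\vol(\OO_p^1)=\vol(\OO_p^\times)/\vol(\Z_p^\times)=(p-\gamma)/p^2$, and the sum of
$(-p^{-2})^l$ over the double cosets is $(1-p^{-2})/(1+\gamma p^{-2})$. Hence
\[
Z_p(0)=2\gamma\,\frac{p^3}{(p+\gamma)^3(p+1)^3}\cdot\frac{p-\gamma}{p^2}\cdot
\frac{1-p^{-2}}{1+\gamma p^{-2}} .
\]
Multiplying by $\zeta_p(2)^2(1+\gamma p^{-1})^2(1+\gamma p^{-2})$ gives the stated
value of $Z_p^*(0)$.
\end{proof}

\chapter{Conclusion}

\section{Watson's Identity}

\begin{thm}\label{main}
Let $\psi_1,\psi_2,\psi_3$ be Hecke newforms on $X$, of the same square-free level
$N$, with $k_1+k_2+k_3=0$ and $|k_1|\ge|k_2|\ge|k_3|$. Then
\[
\frac{\big|\int_X\psi_1\psi_2\psi_3\,d\mu\big|^2}{\prod_j\int_X|\psi_j|^2\,d\mu}
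=\Big(\prod_vQ_v\Big)\,\frac{2^{\#\{p\mid d_BN\}-3}}{(d_BN)^2}\,
\frac{L^*(\frac12,\pi_1\times\pi_2\times\pi_3)}{\prod_jL^*(1,\Ad\pi_j)},
\]
where
\[
Q_\infty=\begin{cases}\frac12(1+\ve_\infty)&\text{if }k_1=0,\\
1&\text{if }k_1\ne0=k_3,\\ 2&\text{if }k_3\ne0,\end{cases}\qquad
Q_p=\begin{cases}\frac12(1-\ve_p)&\text{if }p\mid d_B,\\
\frac12(1+\ve_p)&\text{if }p\mid N,\\ 1&\text{if }p\nmid d_BN.\end{cases}
\]
\end{thm}

\begin{proof}
Put $I=\int_X\psi_1\psi_2\psi_3\,d\mu$. It is $\vol(X)$ times the adelic mean of
$\Psi_1\Psi_2\Psi_3$. If some $Q_v$ vanishes, the assertion is that $I=0$. This
holds because, by \eqref{sign}, right translation by $\varpi_v$ changes the sign of
$\Psi_1\Psi_2\Psi_3$.

Otherwise \eqref{good} holds. Evaluate the left side of Theorem~\ref{seesaw} by
Theorem~\ref{lift} and \eqref{avg}. Evaluate the right side by continuing
\eqref{glob} to $\re s>0$ and letting $s\to0^+$, as Theorem~\ref{zeta} permits. We
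obtain
\[
\frac{16\,|I|^2}{\vol(X)^2}\prod_j\frac{\langle F_j,F_j\rangle}{\|\psi_j\|^2}
=\frac{L^*(\frac12)}{2\,\zeta^*(2)^5}\;Z_\infty^*(0)
\prod_{p\mid D}\frac{2\gamma_p\,p}{(p+\gamma_p)^2(p+1)^3} .
\]
Substitute \eqref{vol} and \eqref{pet}, and recall that $\prod_p\gamma_p=1$:
\[
\frac{|I|^2}{\prod_j\|\psi_j\|^2}
=\frac18\cdot\frac{Z_\infty^*(0)}{c_1c_2c_3}\cdot\prod_{p\mid D}\frac2{p^2}\cdot
\frac{L^*(\frac12)}{\prod_jL^*(1,\Ad\pi_j)} .
\]
In the three cases that define $Q_\infty$, the product $c_1c_2c_3$ is $1$,
$2^{-2k-2}$ and $2^{-2k-3}$ respectively. So $Z_\infty^*(0)/c_1c_2c_3=Q_\infty$.
\end{proof}

\end{document}
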